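\documentclass{amsart}
\usepackage{amsmath,amssymb,a4,mathrsfs,url}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Pro]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\let\ox\otimes
\let\la\lambda
\let\ee\varepsilon
\def\K{{\mathbb K}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\sC{{\mathscr C}}
\def\sF{{\mathscr F}}
\def\sP{{\mathscr P}}
\def\f{{\bf f}}
\def\g{{\bf g}}
\def\h{{\bf h}}
\def\t{{\bf t}}
\def\p{{\bf p}}
\def\bV{{\bf V}}
\def\bU{{\bf U}}
\def\es{{\mathfrak S}}
\def\m{{\mathfrak m}}
\def\cl{{\mathfrak c}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
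\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Coherent functors and polynomial functors of modules]
{Coherent functors\\ and polynomial functors of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franjou and Pirashvili \cite{FP} obtain strict polynomial functors as a
quotient of coherent functors, by evaluating on tensor powers of vector
spaces. We show that evaluation on tensor powers of modules over commutative
algebras is a full embedding. Over one fixed reduced affine algebra, the kernel
of evaluation is that of Franjou and Pirashvili for points and for curves with
at most nodes, and it is zero in all other cases.
\end{abstract}
\maketitle

\section{Introduction}

Symmetric powers, divided powers and Frobenius twists of a vector space $V$ are
all made from the representation $V^{\ox n}$ of the symmetric group $\es_n$ by
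taking kernels and cokernels. The recipes of this kind form an abelian category
$\sC_n$, Auslander's category \cite{aus} of coherent functors on
representations of $\es_n$. Building on work of Green \cite{green}, Franjou and
Pirashvili \cite[\S 3.2]{FP} compared it with the category $\sP_n$ of strict
polynomial functors of Friedlander and Suslin \cite{FS}. Their main result says
that the evaluation
$$j^*:\sC_n\to\sP_n,\qquad j^*(\f)(V)=\f(V^{\ox n})$$
is the quotient functor of a recollement. Its kernel $\sC_n^{\sf Y}$ consists
of the coherent functors which vanish on Young permutation modules. In positive
characteristic much is lost, because finitely many indecomposable
representations only are seen.
\par
One may try to recover what is lost by evaluating elsewhere. Coulembier
\cite{cou} evaluates on objects of rigid tensor categories, and shows that the
resulting polynomial functors are governed by the representations of $\es_n$
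which occur in tensor powers. In the opposite direction, Touz\'e \cite{tou}
describes a large class of abelian tensor categories on which $\sP_n$ itself
can be evaluated exactly. Both authors require the tensor product to be exact.
This leaves out modules over a commutative ring, whose tensor powers are known
to behave badly \cite{lun}. They are the subject of this paper.
\par\medskip
Our first result, Theorem \ref{full:Th}, turns the quotient into an
equivalence. Let $R$ run through finite-dimensional commutative algebras, and
$V$ through $R$-modules. Then \emph{the evaluation $\f\mapsto\f(V^{\ox_Rn})$ is
exact, full and faithful}. Coherent functors thus form the abelian category
generated by the $n$-th tensor power of modules, and $j^*$ is the restriction
to vector spaces.
\par
Our main result, Theorem \ref{main:Th}, says what happens over a single
algebra. Let $R\neq0$ be reduced and finitely generated over an algebraically
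closed field. Then \emph{the kernel of the evaluation on $R$-modules is}
$$\begin{cases}
\sC_n^{\sf Y}&\text{\emph{if $\dim R\leq1$ and the singular points of $R$ are nodes,}}\\
0&\text{\emph{otherwise.}}
\end{cases}$$
The theorem of Franjou and Pirashvili, which is the case of a point, therefore
holds on nodal curves and on no other variety of positive dimension. On a nodal
curve, the tensor powers of a finite-dimensional module are sums of Young
permutation modules. On a cuspidal curve, or on a surface, every representation
of $\es_n$ is a direct summand of such a tensor power. For varieties, this is
the line which separates tame from wild commutative algebras \cite{drozd}. We
also allow nilpotents. The only local algebras for which we do not determine
the kernel are certain finite-dimensional quotients of the cusp (Remark
\ref{left:Rem}).
\par\medskip
Section \ref{all:section} proves the full embedding. Section
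\ref{fixed:section} states the main result and treats the algebras on which
evaluation is faithful. Section \ref{node:section} treats the node. It starts
from the classification of Gelfand and Ponomarev \cite{GP}, and its delicate
point concerns the tensor product of two band modules. The linear algebra
needed there is developed in Appendix \ref{val:appendix}.
\par\medskip
{\sc Notations.} We fix a field $\K$ of positive characteristic $p$, which is
algebraically closed from Section \ref{fixed:section} on, and an integer
$n\geq2$. Algebras over $\K$ are commutative. Undecorated tensor products are
over the ground field, and a representation is finite-dimensional. A Young
permutation module is a module $\K[\es_n/\es_\la]$, where $\es_\la$ is a Young
subgroup. If $\phi$ is an operator, $\phi_i$ denotes its action on the $i$-th
factor of a tensor product.

\section{Coherent functors as functors of modules}\label{all:section}

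\subsection{Evaluation on tensor powers}\label{eval:section}
We recall some facts from \cite[\S 2]{FP}. For a representation $M$ of $\es_n$,
put $\h_M=\Hom_{\es_n}(M,-)$ and $\t_M=M\ox_{\es_n}(-)$. A functor $\f$ is
\emph{coherent} if it is the cokernel of a map $\h_N\to\h_M$. The functors
$\t_M$ are coherent, and every coherent functor embeds in one of them.

The same cokernel defines $\f(Q)$ for any $R[\es_n]$-module $Q$. The $R$-module
$\f(Q)$ is an exact functor of $\f$ \cite[\S 2.8]{FP}. As a functor of $Q$, it
commutes with filtered colimits, with flat base change, and with limits of
towers of finite-dimensional modules, because $\h_M$ and cokernels do. For an
$R$-module $V$, put
$$j_R^*(\f)(V)=\f(V^{\ox_Rn}).$$
The functor $j_R^*$ is exact. We denote its kernel by $\sC_n^R$. The result of
\cite[\S 3.2]{FP} reads: $\sC_n^\K=\sC_n^{\sf Y}$ and
$\sC_n/\sC_n^{\sf Y}\simeq\sP_n$.

\subsection{Presentations}
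A \emph{presentation} $\p=(W,E,L)$ consists of finite-dimensional vector spaces
$W$, $E$ and a subspace $L$ of $W\ox E$. Let $L_i\subset W\ox E^{\ox n}$ be the
copy of $L\ox E^{\ox n-1}$ in which $L$ uses the $i$-th factor $E$. We define a
representation of $\es_n$ by
$$\Theta(\p)=(W\ox E^{\ox n})/(L_1+\dots+L_n).$$
Suppose that $W$ is an ideal in an algebra $R$, and that $L$ is an
$R$-submodule. For $V=(R\ox E)/L$, a linear complement of $W$ in $R$ gives an
isomorphism of $\es_n$-modules
\begin{equation}\label{split:eq}
V^{\ox_Rn}\cong(R/W\ox E^{\ox n})\oplus\Theta(\p).
\end{equation}
Any presentation arises in this way, functorially, from the algebra
$R_\p=\K\oplus W$ with $W^2=0$. We write $V_\p$ for the corresponding module.

\begin{Le}\label{quot:Le}
Let $S$ be a submodule of $\Theta(\p)$. There is a presentation $\p'$
containing $\p$ such that the map $\Theta(\p)\to\Theta(\p')$ vanishes on $S$
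and identifies $\Theta(\p)/S$ with a direct summand.
\end{Le}
\begin{proof}
By induction we may assume that $S$ is generated by one element
$$\xi=\sum_\alpha w_{\alpha,0}\ox e_{\alpha,1}\ox\dots\ox e_{\alpha,n}.$$
Adjoin to $E$ new basis vectors $g_1,\dots,g_n$, and adjoin to $W$ new basis
vectors $w_{\alpha,s}$, for $1\leq s\leq n$. Adjoin to $L$ the elements
$$w_{\alpha,s-1}\ox e_{\alpha,s}-w_{\alpha,s}\ox g_s
\qquad\text{and}\qquad \sum_\alpha w_{\alpha,n}\ox g_n .$$
In $\Theta(\p')$ one has
$\xi=\sum_\alpha w_{\alpha,n}\ox g_1\ox\dots\ox g_n=0$.

Consider the tensors $z$ of length $n$ in which each factor lies in $E$ or is
one of the $g_j$. We define a map to $\Theta(\p)/S$ as follows. On
$W\ox E^{\ox n}$ it is the projection. If $z$ contains each of $g_1,\dots,g_s$
once, and no other $g_j$, it sends $w_{\alpha,s}\ox z$ to $w_{\alpha,0}\ox z'$,
where $z'$ is obtained by substituting $e_{\alpha,j}$ for $g_j$. In the
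remaining cases it is zero. This map is equivariant. It vanishes on the
relations coming from $L$ and from the new elements of the first kind. A
relation of the second kind is sent to zero or to a permutation of $\xi$. We
have obtained the required retraction.
\end{proof}

\begin{Pro}\label{every:Pro}
Every representation $M$ of $\es_n$ is a direct summand of some $\Theta(\p)$,
hence of the $n$-th tensor power of the $R_\p$-module $V_\p$.
\end{Pro}
\begin{proof}
The representation $\Theta(\K^r,\K^n,0)$ has a free summand of rank $r$. For
large $r$ it maps onto $M$, and Lemma \ref{quot:Le} applies.
\end{proof}

\subsection{The full embedding}
Consider the pairs $(R,V)$ made of a finite-dimensional algebra and a
finite-dimensional module. A map of pairs is a map of algebras together with a
semilinear map of modules. Let $\sF$ be the abelian category of functors $F$ on
pairs such that $F(R,V)$ is an $R$-module and the transition maps are
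semilinear. Its morphisms are the natural transformations which are $R$-linear
on each pair. It contains the functor $T^n(R,V)=V^{\ox_Rn}$.

\begin{Th}\label{full:Th}
The functor $J:\sC_n\to\sF$ given by $J(\f)(R,V)=\f(V^{\ox_Rn})$ is exact, full
and faithful. It is an equivalence onto the smallest full subcategory of $\sF$
which contains $T^n$ and is closed under finite sums, kernels and cokernels.
\end{Th}
\begin{proof}
The functor $J$ is exact, and it is faithful by Proposition \ref{every:Pro}. To
prove that it is full, it is enough to consider a map
$\eta:J(\h_M)\to J(\t_N)$. Indeed, a map $J(\f)\to J(\g)$ can be composed with
an epimorphism $\h_M\to\f$ and a monomorphism $\g\to\t_N$. If the composite
comes from $\h_M\to\t_N$, the latter factors through $\f\to\g$ by faithfulness.

Let $a:M\to\Theta(\p)$ be equivariant, and view it as an element of
$J(\h_M)(R_\p,V_\p)$. It is killed by the map of pairs $(R_\p,V_\p)\to(\K,E)$,
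so $\eta(a)$ lies in the summand $\t_N(\Theta(\p))$. By Lemma \ref{quot:Le} for
$S=a(M)$, the image of $\eta(a)$ in $\t_N(\Theta(\p)/a(M))$ is zero. Since
$\t_N$ is right exact,
$$\eta(a)=\t_N(a)(\eta_a)\qquad\text{for some $\eta_a$ in $\t_N(M)$.}$$
Fix a split injection $a_0:M\to\Theta(\p_0)$, and let $\eta_0$ be the
corresponding element, which is unique. Apply the last formula to
$a+a_0:M\to\Theta(\p\oplus\p_0)$. The projection on $\p_0$ gives
$\eta_{a+a_0}=\eta_0$. The projection on $\p$ then gives
\begin{equation}\label{yoneda:eq}
\eta(a)=\t_N(a)(\eta_0).
\end{equation}

Now let $(R,V)$ be any pair and let $a:M\to V^{\ox_Rn}$ be equivariant. For
$\p=(R,V,\Ker(R\ox V\to V))$ we have $\Theta(\p)=V^{\ox_Rn}$. With $\ee^2=0$,
the formulas $w\mapsto\ee w$ on $W=R$ and $v\mapsto v$ on $E=V$ define a map of
pairs $(R_\p,V_\p)\to(R[\ee],V[\ee])$, which takes $a$ to $\ee a$. So
(\ref{yoneda:eq}) holds for $\ee a$. Since $\eta$ is $R[\ee]$-linear and
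commutes with the inclusion of $(R,V)$ in $(R[\ee],V[\ee])$, it holds for $a$.
Thus $\eta$ is induced by the map $\h_M\to\t_N$ which corresponds to $\eta_0$
by the Yoneda lemma.

For the last statement, note that $J(\h_{\K[\es_n]})=T^n$, that $\h_M$ is the
kernel of a map between finite sums of copies of $\h_{\K[\es_n]}$, and that a
coherent functor is the cokernel of a map $\h_N\to\h_M$.
\end{proof}

\section{Application to a fixed algebra}\label{fixed:section}

\subsection{The relation with strict polynomial functors}
From now on $\K$ is algebraically closed. A closed point of a finitely
generated algebra is called \emph{nodal} if its completed local ring is a
quotient of $\K[[x,y]]/(xy)$. For a reduced algebra, the nodal points are the
isolated points, the smooth points of curves, and the ordinary double points of
curves.

\begin{Th}\label{main:Th}
Let $R\neq0$ be a finitely generated algebra.
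\begin{enumerate}
\item Assume that all closed points of $R$ are nodal. For every
finite-dimensional $R$-module $V$, the representation $V^{\ox_Rn}$ is a direct
sum of Young permutation modules. Moreover $\sC_n^R=\sC_n^{\sf Y}$, so that
$\sC_n/\sC_n^R\simeq\sP_n$.
\item Assume that some closed point of $R$ is neither nodal nor isolated. Every
representation of $\es_n$ is a direct summand of $V^{\ox_Rn}$ for some
finite-dimensional $R$-module $V$. Hence $\sC_n^R=0$.
\end{enumerate}
\end{Th}

The two cases cover all reduced algebras, and all algebras without isolated
points. We prove (ii) in this section and (i) in the next one.

\begin{Co}\label{exact:Co}
For a reduced finitely generated algebra $R$, the following are equivalent.
\begin{enumerate}
\item For all $n$, there is an exact $\K$-linear functor from $\sP_n$ to
endofunctors of $R$-modules which takes the $n$-th tensor power, with its
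$\es_n$-action, to $V\mapsto V^{\ox_Rn}$.
\item All closed points of $R$ are nodal.
\end{enumerate}
\end{Co}
\begin{proof}
An exact linear functor on $\sC_n$ is determined by the $\es_n$-object to which
it sends $\h_{\K[\es_n]}$ \cite[\S 2.6]{FP}. So (i) means that $j_R^*$ factors
through $j^*$, that is: $\sC_n^{\sf Y}\subset\sC_n^R$. It remains to see that
$\sC_n^{\sf Y}\neq0$ for some $n$. For $n\geq2p$ there are infinitely many
indecomposable representations of $\es_n$, hence infinitely many indecomposable
projectives in $\sC_n$, and $j^*$ is not an equivalence.
\end{proof}

\subsection{Change of algebra}
Call an algebra $R$ \emph{universal} if every representation of $\es_n$ is a
direct summand of $V^{\ox_Rn}$ for some finite-dimensional $R$-module $V$. An
algebra with a universal quotient is universal.

\begin{Le}\label{change:Le}
Let $A$ be a quotient of a finite-dimensional algebra $R$. Suppose that some
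ideal $W$ of $R$ is isomorphic to the $R$-module $A^{r+1}$. If
$A[s_1,\dots,s_r]$ is universal, so is $R$. More precisely, the $n$-th tensor
power of any finite-dimensional $A[s_1,\dots,s_r]$-module $Q$ is a direct
summand of some $V^{\ox_Rn}$.
\end{Le}
\begin{proof}
Choose an $A$-linear surjection $A\ox E\to Q$. Let $L$ be the kernel of the
composite
$$W\ox E=(A\ox E)^{r+1}\to Q^{r+1}\to Q,$$
where the last map is $(q_0,\dots,q_r)\mapsto q_0+\sum s_jq_j$. Then
$\Theta(W,E,L)$ is the quotient of $(Q^{\ox_An})^{r+1}$ in which an element $z$
of the $j$-th summand is identified, for each $i$, with the element $(s_j)_iz$
of the zeroth summand. This is the tensor power of $Q$ over $A[s_1,\dots,s_r]$.
Now use (\ref{split:eq}).
\end{proof}

\begin{Pro}\label{list:Pro}
The following algebras are universal:
$$\K[x,y],\qquad \K[x,y,z]/(x,y,z)^2,\qquad \K[x,y]/(x,y)^3,\qquad
\K[x,y]/(x,y^2)^2.$$
\end{Pro}
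\begin{proof}
The ideal $(x,y)^r$ of $\K[x,y]/(x,y)^{r+1}$ is isomorphic to $\K^{r+1}$. Since
each $R_\p$ is a quotient of some $\K[s_1,\dots,s_r]$, Lemma \ref{change:Le}
and Proposition \ref{every:Pro} show that $\K[x,y]$ is universal. The second
and third algebras have an ideal isomorphic to $\K^3$, so they are universal.

Put $B_m=\K[x,y]/(x,y^m)^2$. Its ideal $(x,y^m)$ is free of rank two over
$\K[y]/(y^m)$. Hence $B_m$ is universal if $\K[s,y]/(y^m)$ is. For $m=3$, the
latter algebra maps onto $\K[s,y]/(s,y)^3$, so $B_3$ is universal. For $m=2$ it
maps onto $\K[s,y]/(y,s^3)^2\cong B_3$, so $B_2$ is universal.
\end{proof}

\subsection{The cusp}
None of the above algebras is a quotient of $\K[t^2,t^3]$, which needs its own
construction. We first realize representations by quadratic relations of rank
one. Given a vector space $C$ and pure tensors $w_1\ox c_1,\dots,w_r\ox c_r$ in
$C\ox C$, let $Q$ be the quotient of $C^{\ox n}$ by the $\es_n$-submodule
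generated by the subspaces $w_d\ox c_d\ox C^{\ox n-2}$.

\begin{Le}\label{rankone:Le}
Every representation $M$ of $\es_n$ is a direct summand of such a quotient $Q$,
with $C$ finite-dimensional.
\end{Le}
\begin{proof}
For $i<n$, let $s_i$ be the transposition $(i\ n)$. Form $C$ by adjoining to
$M$ basis vectors $f_1,\dots,f_{n-1}$, and also two basis vectors $w=w_{m,i}$
and $g=g_{m,i}$ for each $i<n$ and each $m$ in a basis of $M$. Take the pure
tensors
$$(m-w)\ox f_i,\qquad w\ox(f_i-g),\qquad (w-f_i)\ox g,\qquad f_i\ox(g-s_im).$$
Their sum is $m\ox f_i-f_i\ox s_im$. Put $a(u)=f_1\ox\dots\ox f_{n-1}\ox u$.
Then $s_ia(m)=a(s_im)$ in $Q$, so $a:M\to Q$ is equivariant.

Define an equivariant map $b:C^{\ox n}\to M$ on the tensors of basis vectors by
$$b(a(m))=b(a(w))=m,\qquad b(a(g))=s_im,$$
$$b(f_1\ox\dots\ox f_{i-1}\ox w\ox f_{i+1}\ox\dots\ox f_{n-1}\ox g)=s_im,$$
and by zero outside the $\es_n$-orbits of these tensors, which are free.
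Multiply one of the four pure tensors by $n-2$ basis vectors. If these are not
the $f_j$, $j\neq i$, in some order, then $b$ vanishes on both terms. If they
are, it takes the same value on both. So $b$ is defined on $Q$, and $ba=\id$.
\end{proof}

\begin{Pro}\label{cusp:Pro}
The algebra $R=\K[t^2,t^3]$ is universal, and modules supported at the origin
suffice.
\end{Pro}
\begin{proof}
We show that $Q$ is a direct summand of a tensor power. We may assume that the
vectors $w_d$ and $c_d$ are nonzero.

Let $F$ be the direct sum of copies $C^{(d)}$ and $C^{[d]}$ of $C$, for
$0\leq d\leq r$. Define operators $\theta$ and $\psi$ on $F$ by
$$\theta c^{(d)}=c^{(d-1)}\ \ (d\geq1),\qquad \psi c^{(0)}=c^{[0]},\qquad
\psi c^{[d]}=c^{[d+1]}\ \ (d<r),$$
and by zero on the other summands. We grade $F$ by positive even integers,
called \emph{levels}. In order of strictly decreasing level, the homogeneous
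pieces are $C^{(0)}$, then $C^{[0]}$, and then, for $d=1,\dots,r$ in turn, the
four spaces
$$\text{a complement of $c_d^{(d)}$ in $C^{(d)}$},\quad \K w_d^{[d]},\quad
\K c_d^{(d)},\quad \text{a complement of $w_d^{[d]}$ in $C^{[d]}$}.$$
Let $D$ be the operator on $F[t]$ which multiplies the piece of level $a$ by
$t^a$. Put
$$P=(1+t\theta)F\oplus t^2F[t],\qquad L=D(1-t\psi)F+t^2DF[t],\qquad V=P/L.$$
As $1+t\theta$ is invertible, $P=(1+t\theta)(R\ox F)$ is a free $R$-module, and
$L$ is a submodule. The module $V$ is finite-dimensional and supported at the
origin.

The representation $V^{\ox_Rn}$ is the direct sum of a copy of $F^{\ox n}$ and
of the quotient $N$ of $t^2F^{\ox n}[t]$ by the subspaces $t^2D_iF^{\ox n}[t]$
and the elements
$$D_i\Bigl(1-t\psi_i+t\sum_{j\neq i}\theta_j\Bigr)z,\qquad z\in F^{\ox n}.$$
Let $z$ be a tensor of homogeneous vectors, and let $\mu$ be the least level of
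its factors. The first relations say that $t^sz=0$ for $s\geq\mu+2$. Put
$\langle z\rangle=t^\mu z$ and $[z]=t^{\mu+1}z$. Let $\pi_i$ be the projector
of $F^{\ox n}$ which fixes $z$ if its $i$-th factor has level $\mu$, and kills
it otherwise. As the levels are even, the other relations become
\begin{equation}\label{cusp:eq}
\langle\pi_iz\rangle=[\pi_i\psi_iz]-\sum_{j\neq i}[\pi_i\theta_jz].
\end{equation}

Define $a:C^{\ox n}\to N$ by $a(z)=\langle z^{(0)}\rangle$. For $w$, $c$ in $C$
and $z'$ in $C^{\ox n-2}$, put
$$q_d=[\pi_1(w^{[d]}\ox c^{(d)}\ox z'^{(0)})].$$
Relation (\ref{cusp:eq}) for $i=1$ gives $a(w\ox c\ox z')=q_0$. Applied to
$w^{[d-1]}\ox c^{(d)}\ox z'^{(0)}$, which is killed by $\pi_1$, it gives
$q_d=q_{d-1}$. Finally $q_d=0$ when $w=w_d$ and $c=c_d$. Thus $a$ factors
through $Q$.

We now construct a retraction. For a tensor $z$ of homogeneous vectors, let
$\bar z$ be the element of $Q$ obtained by forgetting superscripts. Call $z$
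\emph{admissible} if its factors outside $C^{(0)}$ are either just one factor
in $C^{[0]}$, or one in $C^{[d]}$ and one in $C^{(d)}$ for some $d\geq1$. Put
$\beta(z)=\bar z$ if $z$ is admissible, and $\beta(z)=0$ otherwise. Observe
that
\begin{equation}\label{inversion:eq}
\text{$\bar z=0$ if a factor of $z$ in $C^{(d)}$ has lower level than a factor
in $C^{[d]}$,}
\end{equation}
since these factors are then multiples of $c_d$ and $w_d$. So $\beta(\pi_iz)$
equals $\beta(z)$ if the $i$-th factor lies in some $C^{[d]}$, and it is zero
otherwise. We use this to compute
$$\gamma_i(z)=\beta(\pi_i\psi_iz)-\sum_{j\neq i}\beta(\pi_i\theta_jz)$$
according to the $i$-th factor of $z$.
\begin{itemize}
\item If it is in $C^{(d)}$ with $d\geq1$, then $\gamma_i(z)=0$.
\item If it is in $C^{(0)}$, then $\gamma_i(z)=\bar z$ when all factors are in
$C^{(0)}$, and $\gamma_i(z)=0$ otherwise.
\item If it is in $C^{[d]}$, consider the other factors outside $C^{(0)}$. A
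nonzero term occurs in two cases only. In the first case there is one such
factor, in $C^{(d+1)}$, and two terms cancel. In the second case $d\geq1$ and
there are two such factors, in $C^{(d)}$ and $C^{(1)}$. Then $\gamma_i(z)$ is a
multiple of $\bar z$. By (\ref{inversion:eq}), it is zero unless the $i$-th
factor is the only one of least level.
\end{itemize}
Therefore $\gamma_i(z)=0$ when $\pi_iz=0$, and $\gamma_i(z)$ has the same value
$\gamma(z)$ for all $i$ such that $\pi_iz=z$. Put $b[z]=\beta(z)$,
$b\langle z\rangle=\gamma(z)$, and $b(t^sz)=0$ for $s<\mu$. This respects
(\ref{cusp:eq}). It defines an equivariant map $b:N\to Q$ with $ba=\id_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Th}(ii)]
Let $\hat R$ be the completed local ring at a point which is neither nodal nor
isolated. Its finite-dimensional quotients are quotients of $R$. If its
embedding dimension is at least three, Proposition \ref{list:Pro} applies.
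Otherwise $\hat R=\K[[x,y]]/I$ with $I\subset(x,y)^2$. If $I\subset(x,y)^3$,
Proposition \ref{list:Pro} applies again.

An element of $I$ whose quadratic part has two independent linear factors would
be a product of two coordinates, and the point would be nodal. So the quadratic
parts of the elements of $I$ are squares. They are proportional, because
$\dim\hat R\geq1$. We may assume that they span $\K x^2$. If no element of $I$
involves the monomial $y^3$, then $I\subset(x,y^2)^2$, which is the last case
of Proposition \ref{list:Pro}.

Otherwise $I$ contains an element $g$ involving both $x^2$ and $y^3$. Giving
$x$ and $y$ the weights $3$ and $2$, its other monomials have weight greater
than $6$. So $g$ defines an ordinary cusp: $\K[[x,y]]/(g)\cong\K[[t^2,t^3]]$.
This is a domain of dimension one, hence it equals $\hat R$. We conclude by
Proposition \ref{cusp:Pro}.
\end{proof}

\begin{Rem}\label{left:Rem}
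The same discussion applies to a finite-dimensional local algebra which is not
nodal. It is universal unless it is a quotient of $\K[[t^2,t^3]]$, or $p=2$ and
it is $\K[x,y]/(x^2,y^2)$. The last algebra is self-injective. Each of its
modules is the sum of a free module and a module killed by $(x,y)^2$, so it
satisfies the conclusion of Theorem \ref{main:Th}(i). We do not determine
$\sC_n^R$ for the finite-dimensional quotients of the cusp which are not nodal.
\end{Rem}

\section{Tensor powers over a node}\label{node:section}

\subsection{Strings and bands}
Put $A=\K[x,y]/(xy)$. A \emph{word} consists of an interval $I$ of $\ZZ$ and
positive integers $a_v$, $b_v$ for $v$ in $I$. We consider two kinds of words.
In a \emph{string}, $I$ is finite. In a \emph{band}, $I=\ZZ$ and the sequence
$(a_v,b_v)$ is periodic; its least period is denoted by $\ell$. A word defines
an $A$-module $\tilde V$ with generators $e_v$, $v\in I$, and relations
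$$x^{a_v}e_v=y^{b_{v+1}}e_{v+1},\qquad v\in\ZZ,$$
in which a term with index outside $I$ is read as zero. For a string, this is a
\emph{string module}. For a band, let $t$ act by $te_v=e_{v+\ell}$. The
\emph{band modules} are
$$\tilde V\ox_{\K[t^{\pm1}]}U,\qquad U=\K[t]/(t-\la)^r,\quad\la\neq0.$$
By the theorem of Gelfand and Ponomarev \cite{GP}, a finite-dimensional
$A$-module on which $x$ and $y$ are nilpotent is a direct sum of string modules
and band modules.

Take $n$ words, not necessarily distinct. A \emph{configuration} is a pair
$(u,v)$, where $u$ is a nonzero monomial of $A$ and $v$, its \emph{position},
is in $I_1\times\dots\times I_n$. The tensor product
$\tilde V_1\ox_A\dots\ox_A\tilde V_n$ is spanned by the corresponding elements
$u\,e_{v_1}\ox\dots\ox e_{v_n}$. The relations are spanned by monomial
multiples of the defining relations. Each of these either kills one
configuration, or identifies two configurations whose positions differ by one
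in a single coordinate. The identifications generate an equivalence relation.
Call a class \emph{live} if none of its members is killed. The set $\Omega$ of
live classes is a basis of the tensor product, and it does not depend on the
ground field.

Let $T$ be the free abelian group with one generator for each of the $n$ words
which is a band. It acts on $\Omega$, each generator translating its coordinate
by one period.

\subsection{Two factors on the same band}
The next proposition says that two factors on the same band cannot be forced to
travel together.

\begin{Pro}\label{wind:Pro}
Suppose that the first two words are the same band. Let $\Lambda\subset T$ be
the stabilizer of a live class. If $\tau_1=\tau_2$ for all $\tau$ in $\Lambda$,
then $\tau_1=0$ for all $\tau$ in $\Lambda$.
\end{Pro}

The statement does not involve the ground field, and we prove it over $\CC$.
For the rest of this subsection, $A=\CC[x,y]/(xy)$. Let $\bV(\la)$ be the
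complex of free $A$-modules with basis $k_0,\dots,k_{\ell-1}$ in degree $-1$
and basis $e_0,\dots,e_{\ell-1}$ in degree $0$, with
$$dk_v=x^{a_v}e_v-y^{b_{v+1}}e_{v+1},\qquad e_\ell=\la e_0 .$$
Its $H^0$ is the band module $\tilde V/(t-\la)\tilde V$.

\begin{Le}\label{deform:Le}
Let $\ee^2=0$. There is a complex number $c\neq1$ and an isomorphism of
complexes of $A[\ee]$-modules
$$\bV(\ii(1+\ee))\ox_{A[\ee]}\bV(-\ii(1-c\ee))\ \cong\
\bigl(\bV(\ii)\ox_A\bV(-\ii)\bigr)[\ee].$$
\end{Le}
\begin{proof}
We first look at a chain map $\bV(\la)\to\bV(\la')$. Let $f_{wv}$ and $f'_{wv}$
be the constant terms of its matrices in degrees $0$ and $-1$. Comparing powers
of $x$, we see that $f_{wv}\neq0$ implies $a_w\leq a_v$, and that
$f'_{wv}=f_{wv}$ when $a_w=a_v$. Comparing powers of $y$, we see that
$f'_{wv}\neq0$ implies $b_{w+1}\geq b_{v+1}$, and implies $f_{w+1,v+1}\neq0$ in
case of equality. Order the indices $v$ modulo $\ell$ by the lexicographic
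order of the sequences $(a_v,-b_{v+1},a_{v+1},-b_{v+2},\dots)$, which are
distinct because $\ell$ is the least period. Then $f$ is triangular. So is
$f'$, for the order obtained by omitting the first term of the sequences. The
same comparisons show that all diagonal entries of $f$ and $f'$ are equal, say
to $\chi(f)$, and that $\la\chi(f)=\la'\chi(f)$.

Let $\bU$ be $\bV(\ii)$, viewed as a complex over $\RR[x,y]/(xy)$, and let $U$
be its reduction modulo $(x,y)$. Then $U_\CC=V\oplus\bar V$, where $V$ and
$\bar V$ are the reductions of $\bV(\ii)$ and $\bV(-\ii)$. A tensor product $P$
of copies of $U$ and $U^*$ is the reduction of a tensor product $\mathbf P$ of
copies of $\bU$ and its dual. Let $Z_x(P)$ be the space of reductions of the
cycles of the complex $\mathbf P/y\mathbf P$ of $\RR[x]$-modules. Define
$Z_y(P)$ in the same way.

By the Smith normal form, the orthogonal of $Z_x(P^*)$ consists of the
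reductions of those cycles which are torsion in homology. So $Z_x$ and $Z_y$
are valuations (Definition \ref{val:De}). Since $\bU$ becomes acyclic on
inverting $x$ or $y$, they form a triple in the sense of Section
\ref{triple:section}. Its morphisms are the reductions of chain maps, because
$\RR[x,y]/(xy)=\RR[x]\times_\RR\RR[y]$. By the first paragraph, the algebra
$\End(U)_\CC$ is $\CC\times\CC$ modulo a nilpotent ideal, and conjugation
exchanges the factors. So $\End(U)$ is local with residue field $\CC$, and
Proposition \ref{trace:Pro} provides a number $c\neq1$.

Let $\pi$ be the projector on the basis vector $e_0$, so that
$\str(\pi f)=\chi(f)$. Put $\vartheta=\pi\ox1-c\,1\ox\pi$. Proposition
\ref{trace:Pro} says that $\vartheta$ is orthogonal to $Z_x\cap Z_y$ in the
space of operators on $V\ox\bar V$. Hence it lies in $Z_x+Z_y$. Write
$$\vartheta=g_x(0)-g_y(0),$$
where $g_x$ and $g_y$ are chain endomorphisms of $\bV(\ii)\ox_A\bV(-\ii)$
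modulo $y$ and modulo $x$ respectively. Write the differential of this complex
as $d_x+d_y$, separating the powers of $x$ from the powers of $y$. The
differential of the left hand side of the lemma is
$$d_x+(1+\ee\vartheta)\,d_y\,(1+\ee\vartheta)^{-1}.$$
The automorphisms $1+\ee g_x$ and $(1+\ee\vartheta)(1+\ee g_y)$ agree at the
origin. They glue to the required isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wind:Pro}]
Let $T$ act on $\CC[\ee]$ by the character
$$\phi(\tau)=\bigl(\ii(1+\ee)\bigr)^{\tau_1}\bigl(-\ii(1-c\ee)\bigr)^{\tau_2}.$$
The module $\CC[\Omega]\ox_{\CC[T]}\CC[\ee]$ is obtained by tensoring $H^0$ of
the complex in Lemma \ref{deform:Le} with a fixed $A$-module. It is therefore
free over $\CC[\ee]$. The orbit of the given class contributes the direct
summand
$$\CC[\ee]/(\phi(\tau)-1,\ \tau\in\Lambda).$$
When $\tau_1=\tau_2$, one has $\phi(\tau)-1=(1-c)\tau_1\ee$. This summand is
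free only if $\tau_1$ vanishes on $\Lambda$.
\end{proof}

\subsection{Stabilizers}
We return to the field $\K$.

\begin{Pro}\label{young:Pro}
Let $V$ be a finite-dimensional $A$-module on which $x$ and $y$ are nilpotent.
Then $V^{\ox_An}$ is a direct sum of Young permutation modules.
\end{Pro}
\begin{proof}
Write $V$ as a sum of string and band modules $V_j$. By the multinomial
formula, it is enough to consider $\bigotimes_jV_j^{\ox_An_j}$ as a
representation of $\es=\prod\es_{n_j}$. It is the space of $T$-coinvariants of
the representation
$$\K[\Omega]\ox\mathscr U,\qquad \mathscr U=\bigotimes_jU_j^{\ox n_j},$$
of the group $G=T\rtimes\es=\prod G_j$. For a string, $G_j=\es_{n_j}$ and
$U_j=\K$. For a band, $G_j=\ZZ^{n_j}\rtimes\es_{n_j}$ and $U_j$ is a cyclic
$\K[t^{\pm1}]$-module. Let $H$ be the stabilizer in $G$ of a live class $\cl$,
let $\Lambda=H\cap T$, and let $\bar H$ be the image of $H$ in $\es$. The orbit
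of $\cl$ contributes the summand $\Ind_{\bar H}^\es(\mathscr U_\Lambda)$.

In the space $\RR^n$ of positions, consider the following hyperplanes, for
coordinates $i\neq i'$ belonging to the same $j$: for a string, $v_i=v_{i'}$;
for a band, $v_i-v_{i'}=r\ell_j$ with $r$ in $\ZZ$. The reflections in these
hyperplanes generate a subgroup $W=\prod W_j$ of $G$, which is a product of
symmetric groups and affine symmetric groups. We use the standard facts on such
groups \cite[Ch.~V, \S 3]{bou}. Choose a closed alcove $\sA$ containing the
position of a member of $\cl$. Let $W'=\prod W'_j$ be generated by the
reflections in those walls of $\sA$ which contain a position in $\sA$ of a
member of $\cl$. Each of these reflections fixes a member of $\cl$, so
$W'\subset H$.

We claim that all positions of $\cl$ lie in $W'\sA$. Take two configurations of
$\cl$ identified by one relation, the first having its position $v$ in $\sA$.
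Their positions are not strictly separated by any of the hyperplanes, so they
lie in a common closed alcove. This alcove is $w\sA$ for some $w$ in $W$ fixing
$v$. The stabilizer of $v$ in $W$ is generated by the reflections in the walls
of $\sA$ through $v$, so $w$ is in $W'$. The claim follows. The argument also
shows that every closed alcove containing a position of $\cl$ is in the
$W'$-orbit of $\sA$. Hence
$$H=W'\cdot(H\cap G_\sA),$$
where $G_\sA$ is the stabilizer of $\sA$. The group $G_\sA$ is the product,
over the bands $j$, of infinite cyclic groups $\langle\rho_j\rangle$, where
$\rho_j^{n_j}$ is the translation $(1,\dots,1)$ of $G_j$.

Call $j$ \emph{full} if it is a band and $W'_j=W_j$. Let $j$ be a band which is
not full. Then $n_j\geq2$, and $W'_j$ is finite. By the claim, the differences
between the coordinates belonging to $j$ are bounded on $\cl$. So the
corresponding coordinates of any $\tau$ in $\Lambda$ are equal. By Proposition
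\ref{wind:Pro}, they are zero. Every element of $H\cap G_\sA$ has a power in
$\Lambda$, so its component in $\langle\rho_j\rangle$ is trivial. Moreover
$W'_j$ fixes a point whose coordinates are congruent modulo $\ell_j$. After
translating $\cl$, we may thus assume that $W'_j$ is contained in $\es_{n_j}$.

It follows that
$$\bar H=\prod_{j\text{ not full}}W'_j\times\prod_{j\text{ full}}\es_{n_j},$$
and that this group is contained in $H$. It is generated by transpositions, so
it is conjugate to a Young subgroup. The lattice $\Lambda$ acts only on the
factors $U_j^{\ox n_j}$ with $j$ full, and it contains the translations of
$W_j$ for each such $j$. The coinvariants of $U_j^{\ox n_j}$ under these
translations form the tensor power of $U_j$ over $\K[t^{\pm1}]$. As $U_j$ is
cyclic, $\es_{n_j}$ acts trivially on it. Therefore $\mathscr U_\Lambda$ is the
tensor product of a trivial representation and of the $U_j^{\ox n_j}$ for $j$
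not full. It is a sum of Young permutation modules for $\bar H$, and the result
follows by induction from $\bar H$ to $\es$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Th}(i)]
A finite-dimensional $R$-module is the sum of its localizations, and so is its
tensor power. Each localization is a module over a finite-dimensional local
quotient of $\K[[x,y]]/(xy)$. The first statement follows from Proposition
\ref{young:Pro}.

Let $\f$ be in $\sC_n^{\sf Y}$, let $V$ be finitely generated, and let $\m$ be
a maximal ideal. By Section \ref{eval:section},
$$\hat R_\m\ox_R\f(V^{\ox_Rn})\ \cong\
\varprojlim_r\f\bigl((V/\m^rV)^{\ox_Rn}\bigr)=0.$$
So $\f(V^{\ox_Rn})=0$, and this extends to all $V$ by filtered colimits.
Conversely, the modules $V=(R/\m)^r$ show that
$\sC_n^R\subset\sC_n^\K=\sC_n^{\sf Y}$.
\end{proof}

\appendix
\section{}\label{val:appendix}

A complex over a node is a pair of complexes over the branches, glued along
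their fibre. Classifying such gluings is a matrix problem, which Burban and
Drozd \cite{BD} solve by successive reductions. We need reductions which
respect tensor products. The total order below is suggested by the order on
complexes of rank one used by Dai, Hom, Stoffregen and Truong \cite{DHST}. The
trace argument in Lemma \ref{order:Le}(iii) is that of Benson and Carlson
\cite{BC}, and the comparison of two partial traces is in the spirit of
\cite{GKP}.

\subsection{Valuations}
In this appendix, spaces are real, finite-dimensional, and graded by a
torsion-free abelian group $\Gamma$. A homomorphism $\Gamma\to\ZZ$ is given,
called the cohomological degree. Its parity governs the sign rule and the
supertrace $\str$. Vectors and maps are homogeneous. We fix a space $U$
concentrated in cohomological degrees $-1$ and $0$, and call these two parts
its \emph{halves}. A \emph{tensor space} is a tensor product, possibly empty,
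of copies of $U$ and $U^*$.

\begin{De}\label{val:De}
A \emph{valuation} $Z$ on $U$ is a family of graded subspaces $Z(P)$ of the
tensor spaces $P$, with the following properties.
\begin{enumerate}
\item It contains $1\in\RR$ and $\id\in U\ox U^*$, and it is stable under
tensor products, permutations of factors and contractions.
\item The orthogonal $B(P)$ of $Z(P^*)$ is contained in $Z(P)$.
\end{enumerate}
\end{De}

For instance, an odd operator $\xi$ on $U$ with $\xi^2=0$ acts on tensor spaces
as a derivation, and its kernels form a valuation $\Ker\xi$.

A \emph{$Z$-map} $P\to Q$ is an element of $Z(Q\ox P^*)$. A \emph{$Z$-space} is
the image of an idempotent $Z$-map of degree zero. The notation and the
properties of Definition \ref{val:De} extend to $Z$-spaces. For nonzero vectors
$u$, $v$ of $Z$-spaces, write $u\leq v$ if some $Z$-map sends $v$ to $u$. This
preorder is compatible with tensor products. The equivalence class of a vector
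is called its \emph{value}.

\begin{Le}\label{order:Le}
\begin{enumerate}
\item The values are totally ordered.
\item An indecomposable $Z$-space is either a \emph{line}, of dimension one, or
an \emph{edge}, spanned by two vectors of opposite parity. All
$Z$-endomorphisms of an edge have supertrace zero.
\item The tensor product of an edge and a $Z$-space is a sum of edges.
\end{enumerate}
\end{Le}
\begin{proof}
(i) Let $v$ be in $Q$, and let $P_{\leq v}$ be the span of its images under
$Z$-maps $Q\to P$. If a form $\phi$ on $P$ vanishes on $P_{\leq v}$, the map
$v\ox\phi:P\to Q$ is orthogonal to all $Z$-maps $Q\to P$. So it is a $Z$-map.
If $u$ is not in $P_{\leq v}$, choosing $\phi(u)=1$ shows that $v\leq u$.

(ii) The subspaces $P_{\leq v}$ form a flag in $P$, with successive quotients
$P_1,\dots,P_q$. The $Z$-endomorphisms of $P$ preserve this flag. By the proof
of (i), they include all maps which lower it strictly. Their image
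$\mathfrak l$ in $\prod\End_\RR(P_i)$ therefore contains its own orthogonal.
Each $P_i$ is a simple graded $\mathfrak l$-module, so $\mathfrak l$ is graded
semisimple. If $P$ is indecomposable, $\mathfrak l$ is a graded division
algebra, since idempotents lift. It is concentrated in degree zero, because
$\Gamma$ is torsion-free. Each $P_i$ then has dimension
$\delta=\dim\mathfrak l$, and $2\delta\geq q\delta^2$. So
$\dim P=q\delta\leq2$. In case of equality $\mathfrak l$ is its own orthogonal,
and the supertrace vanishes on it, in particular on the identity.

(iii) The projector on a line would have a nonzero supertrace. Its partial
supertrace would be a $Z$-endomorphism of the edge with a nonzero supertrace.
\end{proof}

The values of lines form a totally ordered abelian group $\Gamma_Z$ under
tensor product, which we write additively. For $\gamma$ in $\Gamma_Z$, let
$P_{\leq\gamma}$ and $P_{<\gamma}$ be spanned by the vectors of value
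$\leq\gamma$ and $<\gamma$. Thus $P_{\leq0}=Z(P)$, and $P_{<0}=B(P)$ by Lemma
\ref{order:Le}(i). Tensoring with a line, we obtain
$(P_{\leq\gamma})^\perp=(P^*)_{<-\gamma}$. Put
$$\gr_\gamma P=P_{\leq\gamma}/P_{<\gamma},\qquad
\gr P=\bigoplus_{\gamma\in\Gamma_Z}\gr_\gamma P.$$
This space is graded by $\Gamma\times\Gamma_Z$. For a graded subspace $S$ of
$P$, we let $\gr S$ be the sum of the images of the $S\cap P_{\leq\gamma}$.

\begin{Le}\label{gr:Le}
The functor $\gr$ preserves lines, kills edges, and commutes with tensor
products and duals. If $Z'$ is another valuation on $U$, then $\gr Z'$ is a
valuation on $\gr U$, with orthogonal $\gr B'$.
\end{Le}
\begin{proof}
A $Z$-space containing a vector with the value of a line has a line as a direct
summand. So $\gr$ kills edges. The natural map $\gr P\ox\gr Q\to\gr(P\ox Q)$ is
bijective by Lemma \ref{order:Le}(iii). The formula for
$(P_{\leq\gamma})^\perp$ shows that $\gr_\gamma P$ and $\gr_{-\gamma}P^*$ are
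dual, and that $(\gr S)^\perp=\gr(S^\perp)$. The last statement follows.
\end{proof}

\subsection{From a valuation to a differential}

\begin{Pro}\label{diff:Pro}
Let $Z$ be a valuation on $U\neq0$ such that $\id$ lies in $B(U\ox U^*)$. There
is a valuation $Z^\circ\supset Z$ whose functor $\gr$ has the following
properties. The space $\gr U$ is nonzero. It carries an operator $\xi$ which
maps one half bijectively to the other and kills the latter. For every tensor
space $P$, the subspace $Z(P)/B^\circ(P)$ of $\gr_0P=Z^\circ(P)/B^\circ(P)$ is
the kernel of $\xi$.
\end{Pro}
\begin{proof}
The hypothesis says that all $Z$-endomorphisms of $U$ have supertrace zero. So
$U$ is a sum of edges. Among them, choose $X$ such that the value of $\id_X$ is
largest. Then $\id_U\leq\id_X$.

Let $u_0$, $u_1$ be a basis of $X$, and let $X_i$ be the eigenspace of the
symmetry of $X\ox X$ which contains $u_i\ox u_i$. Each $X_i$ contains one more
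basis vector, of the form $u_0\ox u_1\pm u_1\ox u_0$. These two vectors are
comparable. Choose the numbering so that a $Z$-map $X_0\to X_1$ sends the first
to the second. It has degree zero, so it kills $u_0\ox u_0$. Adding a multiple
of it to the projector on $X_0$, we find that the projector on $X\ox u_0$ along
$X_1$ is a $Z$-map. With $E=X\ox X^*$, this reads
\begin{equation}\label{proj:eq}
1\ox\pi+m\ox m'\in Z(E\ox E),
\end{equation}
where $\pi$ is the projector on $u_0$, and $m$ and $m'$ are the maps of rank
one given by $mu_0=u_1$ and $m'u_1=\pm u_0$.

Put $Y=\RR1\oplus\RR m$. Through the supertrace form, (\ref{proj:e1}\label{proj:e1}) is a
$Z$-map $E\to E$ whose square is a projector on $Y$. So $Y$ is a $Z$-space, and
it is an edge by Lemma \ref{order:Le}(iii). It is an exterior algebra on $m$,
whose unit and product are $Z$-maps. Define
$$Z^\circ(P)=\{u\in P:\ 1\ox u+m\ox u'\in Z(Y\ox P)\text{ for some }u'\}.$$
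This family contains $Z$, and it is stable under tensor products thanks to the
product of $Y$. So it is a valuation, and
$B^\circ\subset B\subset Z\subset Z^\circ$. From now on, values refer to
$Z^\circ$.

By (\ref{proj:eq}), $\pi$ is a $Z^\circ$-map. So $X$ is a sum of two
$Z^\circ$-lines, and $\gr U\neq0$. The spaces $E$ and $Y$ are then sums of
$Z^\circ$-lines too, and those of $Y$ must be $\RR1$ and $\RR m$. Let $-\kappa$
be the value of $m$. If $1\ox u+m\ox u'$ is in $Z$, then $m\ox u'$ is in
$Z^\circ$, so that $u'\in P_{\leq\kappa}$. We claim that
\begin{equation}\label{kernel:eq}
u\in Z(P)\iff u'\in P_{<\kappa}.
\end{equation}

If $u'\in P_{<\kappa}$, then $m\ox u'$ lies in $B^\circ\subset Z$, so $1\ox u$
lies in $Z(Y\ox P)$. By the choice of $X$, there is a $Z$-map $Y\to U\ox U^*$
sending $1$ to $\id_U$. Letting it act on one factor of $P$, we get $u\in Z(P)$;
for $P=\RR$ there is nothing to prove. Conversely, if $u\in Z(P)$, then
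$m\ox u'$ lies in $Z(Y\ox P)$. Suppose that $u'$ has value $\kappa$. The dual
basis vector $m^*$ of $Y^*$ has the same value, so some $Z$-map $P\to Y\ox Y^*$
sends $u'$ to $1\ox m^*$ modulo $m\ox Y^*$. Applying it and multiplying in $Y$,
we get $m\ox m^*\in Z(Y\ox Y^*)$. This is impossible, because $Y$ is an edge.

By (\ref{kernel:eq}), the rule $u\mapsto u'$ defines maps
$\xi_0:\gr_0P\to\gr_\kappa P$ with kernels $Z(P)/B^\circ(P)$. They commute with
permutations and contractions, and they satisfy the odd Leibniz rule. We show
that they come from an operator on $\gr U$. Let $\pi^{(1)},\pi^{(2)},\dots$ be
the projectors associated with a basis of $\gr U$. They lie in
$\gr_0(U\ox U^*)$. Put
$$\xi=\sum_i\xi_0(\pi^{(i)})\,\pi^{(i)}.$$
Applying $\xi_0$ to the relations $\pi^{(j)}\pi^{(i)}=\delta_{ij}\pi^{(j)}$
gives $[\xi,\pi^{(j)}]=\xi_0(\pi^{(j)})$. So the derivation $\xi_0-\xi$ kills
these projectors. It thus sends each basis tensor of $\gr_0P$ to a multiple of
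itself. Being odd, it is zero.

The operator $\xi$ has cohomological degree $\pm1$, so $\xi^2=0$. If it had
homology on $\gr U$, a projector of rank one would commute with it. This
projector would lift to a $Z$-endomorphism of $U$ of supertrace $\pm1$, which
is excluded.
\end{proof}

\subsection{Pairs of valuations}\label{triple:section}
A \emph{triple} $(U,Z_1,Z_2)$ consists of a space $U\neq0$ and two valuations
such that $\id_U$ lies in $B_1\cap B_2$. Its \emph{morphisms} are the maps of
degree zero between tensor spaces which lie in $Z_1\cap Z_2$. They form a rigid
symmetric monoidal category, to which the notation $\End(U)$ refers. For an
endomorphism $g$ of a tensor product $V\ox V'$, let $g^V$ and $g^{V'}$ be the
endomorphisms of $V$ and $V'$ obtained by taking the supertrace over the other
factor.

\begin{Pro}\label{trace:Pro}
Let $(U,Z_1,Z_2)$ be a triple such that $\End(U)$ is local with residue field
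$\CC$. Write $U_\CC=V\oplus\bar V$ as a sum of two conjugate indecomposable
objects. For an endomorphism $f$ of $V$ or $\bar V$, let $\chi(f)$ be its only
eigenvalue. There is a complex number $c\neq1$ such that, for every
endomorphism $g$ of $V\ox\bar V$,
$$\chi(g^V)=c\,\chi(g^{\bar V}).$$
\end{Pro}
\begin{proof}
A \emph{reduction} is a full symmetric monoidal linear functor to the category
of another triple $(U',Z'_1,Z'_2)$, possibly with another grading group, which
sends $U$ to $U'$. The algebra $\End(U')$ is a nonzero quotient of $\End(U)$.
So a reduction preserves the hypothesis, the function $\chi$ and the partial
supertraces. We may therefore assume that no reduction lowers the dimension of
$U$.

Reductions are obtained as follows. Let $Z^\circ\supset Z_1$ be a valuation
with $\gr U\neq0$. By Lemma \ref{gr:Le}, $(\gr U,\gr Z_1,\gr Z_2)$ is a triple.
Since $B^\circ\subset Z_1\subset Z^\circ$, the space $\gr_0Z_1\cap\gr_0Z_2$ is
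the image of $Z_1\cap Z_2$. So $\gr$ is a reduction.

Apply this to the valuation $Z^\circ$ of Proposition \ref{diff:Pro}. Replacing
$\gr Z_1$ by $\Ker\xi$ does not change the morphisms. We may thus assume that
$Z_1=\Ker\xi$, with $\xi$ acyclic on $U$. Doing the same for $Z_2$ gives a
triple $(\gr U,\gr\Ker\xi,\Ker\eta)$. By minimality $\dim\gr U=\dim U$, so that
here $\gr$ is the associated graded of an exhaustive filtration. Let $\xi'\neq0$
be the leading term of the operator $\xi$. Then $\gr\Ker\xi\subset\Ker\xi'$.
The functor $\gr$ attached to the valuation $\Ker\xi'$ is the homology of
$\xi'$, which lowers the dimension. By minimality this homology is zero, and
$\gr\Ker\xi=\Ker\xi'$ by counting dimensions.

We are reduced to the case when $Z_1=\Ker\xi$ and $Z_2=\Ker\eta$, where each of
$\xi$ and $\eta$ is a bijection between the halves of $U$. Call these halves
$U_0$ and $U_1$, so that $\xi$ maps $U_1$ to $U_0$. If $\eta$ does too, let $S$
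be $\xi\eta^{-1}$ on $U_0$ and $\eta^{-1}\xi$ on $U_1$. If $\eta$ maps $U_0$ to
$U_1$, put $S=\xi\eta+\eta\xi$. In both cases $S$ is invertible, hence of
degree zero, and it commutes with $\xi$ and $\eta$. Moreover $\End(U)$ is the
centralizer of $S$ among operators of degree zero on $U_0$. This algebra is
local with residue field $\CC$. So $S$ has exactly two eigenvalues
$s\neq\bar s$, and $V$ and $\bar V$ are the corresponding generalized
eigenspaces.

In the first case, the differential $\xi-s\eta$ is contractible on $\bar V$,
and it is not on $V$. Since $g$ commutes with it, $g^V$ is null-homotopic,
hence not invertible. The result holds with $c=0$.

In the second case, let $\pi$ be the projector on $U_0$, so that
$\xi\eta=S\pi$. On $V\ox\bar V$, where $\xi=\xi_1+\xi_2$ and
$\eta=\eta_1+\eta_2$, one has the graded commutators
$$[\xi,\xi_1\eta_1\eta_2]=S_1S_2\pi_1-S_1\xi_1\eta_2,\qquad
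[\eta,\xi_1\xi_2\eta_2]=S_1S_2\pi_2-S_2\xi_1\eta_2.$$
So $S_1^{-1}\pi_1-S_2^{-1}\pi_2$ is the sum of a commutator with $\xi$ and a
commutator with $\eta$. Its product with $g$ has supertrace zero. This gives
$s^{-1}\chi(g^V)=\bar s^{\,-1}\chi(g^{\bar V})$, and the result holds with
$c=s/\bar s$.
\end{proof}

\end{document}
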